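\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Phase-isometries between unit spheres]{Phase-isometries between unit spheres of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_X$ and $S_Y$ be the unit spheres of arbitrary real normed spaces. We prove that a surjection $f\colon S_X\to S_Y$ preserves the unordered pairs $\{\|x+y\|,\|x-y\|\}$ exactly when $f=\sigma U$ for a surjective linear isometry $U\colon X\to Y$ and a function $\sigma\colon S_X\to\{-1,1\}$. This answers a question of Tan and Gao. For complex spaces, with signs replaced by the $n$th roots of unity, $n\geq3$, the same holds with $U$ linear or conjugate linear. Both statements are cases of a theorem on finite groups of linear isometries acting freely on spheres. We show that a change of phase turns $f$ into an isometry, and then apply the recent solution of Tingley's problem.
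\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a surjection between the unit spheres of two real or complex Hilbert spaces, and suppose that
$$|\langle f(x),f(y)\rangle|=|\langle x,y\rangle|$$
for all unit vectors $x,y$. Wigner's theorem says that $f(x)=\sigma(x)Ux$, where $U$ is a linear or conjugate linear isometry and $|\sigma(x)|=1$. We refer to \cite{Ch} for its history. The unit sphere is the natural domain here, since pure quantum states are represented by unit vectors.

For real scalars Wigner's condition can be expressed by the norm alone:
\begin{equation}\label{real}
\{\|f(x)+f(y)\|,\|f(x)-f(y)\|\}=\{\|x+y\|,\|x-y\|\}.
\end{equation}
Solutions of \eqref{real} are called phase-isometries. Maksa and P\'ales \cite[Problems 1 and 2]{MP} asked for a description of phase-isometries between normed spaces, and of the solutions of the complex equation
\begin{equation}\label{complex}
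\{\|f(x)-\beta f(y)\|:\beta^n=1\}=\{\|x-\beta y\|:\beta^n=1\}.
\end{equation}
Following partial results such as \cite{HT1}, Ili\v{s}evi\'c, Omladi\v{c} and Turn\v{s}ek \cite{IOT} proved that a phase-isometry of a real normed space onto another is a linear isometry multiplied by a sign function. Huang and Tan \cite{HT2} showed that only the smaller of the two distances is needed for this.

These theorems concern mappings defined on the whole space. The proof in \cite{IOT} works with midpoints and scalar multiples, which are not available on a sphere. Tan and Gao \cite[Question 1]{TG} asked whether the conclusion survives for surjective phase-isometries between unit spheres. They proved that it does when the domain is the sphere of a real space $C(K)$. Positive answers are also known for CL-spaces \cite{TZH}, for spaces of continuous real functions \cite{EM}, and for uniform algebras \cite{EHMM}. The corresponding question for isometries is Tingley's problem \cite{Ti}, which has recently been solved \cite{OAI}. That solution does not apply to \eqref{real} directly, because \eqref{real} does not tell us which distance on the left equals which distance on the right. Even for uniform algebras, a consistent choice of signs is the main difficulty, see \cite{EHMM}.

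In this paper we answer the question of Tan and Gao affirmatively for all real normed spaces, and we find all surjective solutions of \eqref{complex} between unit spheres of complex normed spaces. We treat the two together by studying the equation
\begin{equation}\label{main}
\{\|f(x)-hf(y)\|:h\in H\}=\{\|x-gy\|:g\in G\},
\end{equation}
where $G$ and $H$ are finite groups of linear isometries acting freely on the unit spheres of $X$ and $Y$. Both sides are sets, so multiplicities are not given, and no relation between $G$ and $H$ is assumed. Theorem \ref{maintheorem} states that every surjective solution between the spheres is $f(x)=\sigma(x)Ux$, where $\sigma(x)\in H$ and $U$ is a surjective linear isometry with $UGU^{-1}=H$.

A standard covering space argument gives a continuous choice of phases. It remains to show that the distances cannot exchange their labels where two of them coincide. We prove that, in any normed space, coinciding distances cross transversally outside a set too small to separate anything, and that this rules out an exchange. The resulting reduction to isometries, Proposition \ref{isometry}, is independent of \cite{OAI}. Surjectivity is essential already for this reduction: Example \ref{fold} gives a phase-isometry that no choice of signs turns into an isometry, linear or not. Our method uses the finiteness of the groups and all the distances in \eqref{main}. It does not settle the problem on spheres for the full circle group, or for the smallest distance alone.

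\section{Preliminaries}

Normed spaces are nonzero and need not be complete. They are regarded as real spaces unless we say otherwise. The unit sphere of $X$ is denoted by $S_X$.

A \emph{phase group} on $X$ is a finite group $G$ of linear isometries of $X$ such that $gx\neq x$ whenever $g\neq I$ and $x\neq0$. Examples are $\{I,-I\}$, the $n$th roots of unity on a complex normed space, and any finite group of unit quaternions on a quaternionic normed space. Every finite subset of $X$ lies in a finite dimensional $G$-invariant subspace.

For a finite dimensional subspace $E\subseteq X$ and a nonzero $w\in E$ put
$$J_E(w)=\{\varphi\in E^*:\|\varphi\|=1,\ \varphi(w)=\|w\|\}.$$
This set is nonempty, compact and convex. We call $w$ \emph{smooth in $E$} if $J_E(w)$ is a singleton. Such points are dense in $E$, because a convex function on $E$ is differentiable almost everywhere.

\begin{lemma}\label{basic}
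Let $G$ be a phase group on $X$ and $E$ a finite dimensional $G$-invariant subspace.
\begin{itemize}
\item[(i)] If $\varphi\in E^*$ and $\varphi\circ g=\varphi$ for some $g\in G$, $g\neq I$, then $\varphi=0$.
\item[(ii)] Let $w,e\in E$, $w\neq0$, and $\varepsilon>0$. There is $\delta>0$ with the following property. If $p\in X$, $t>0$, and both $p$ and $p+te$ are within $\delta$ of $w$, then $(\|p+te\|-\|p\|)/t$ is within $\varepsilon$ of the interval $\{\varphi(e):\varphi\in J_E(w)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $g$ have order $m$ and let $x\in E$. The vector $x+gx+\dots+g^{m-1}x$ is fixed by $g$, so it is zero. Applying $\varphi$ gives $m\varphi(x)=0$.

(ii): The quotient lies between $\varphi_0(e)$ and $\varphi_1(e)$, where $\varphi_0,\varphi_1\in X^*$ are support functionals at $p$ and $p+te$. If $p_k\to w$ and $\psi_k$ is a support functional at $p_k$, then $\psi_k(w)\to\|w\|$. So every cluster point of the sequence $\psi_k|_E$ in the compact unit ball of $E^*$ belongs to $J_E(w)$. For small $\delta$ it follows that $\varphi_0(e)$ and $\varphi_1(e)$ are within $\varepsilon$ of the interval, and then so is every number between them.
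\end{proof}

Transversality will be understood in the following topological sense.

\begin{definition}
A continuous real function $Q$ on a metric space $Z$ is a \emph{coordinate at} $z\in Z$ if there are an open neighbourhood $V$ of $z$, a normed space $F$ and a mapping $w\colon V\to F$ such that $(w,Q)$ is a homeomorphism of $V$ onto an open subset of $F\times\mathbb R$.
\end{definition}

The points at which $Q$ is a coordinate form an open set. Suppose that $z$ is such a point and $Q(z)=0$. Taking preimages of sets $B\times(-\varepsilon,\varepsilon)$, where $B$ is an open ball in $F$, we obtain arbitrarily small open neighbourhoods $W$ of $z$ for which
$$W^+=W\cap\{Q>0\}\quad\text{and}\quad W^-=W\cap\{Q<0\}$$
are connected, and each point of $W\cap\{Q=0\}$ lies in the closures of both. We call such a $W$ a \emph{$Q$-box} around $z$. In particular, $Q$ takes both signs in every neighbourhood of $z$.

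We also use the following facts on covering spaces, see \cite[Section 1.3]{Ha}. The quotient map of a free action of a finite group on a Hausdorff space is a covering. Two path connected coverings of a connected, locally path connected space $B$ are isomorphic if both are simply connected, or if $B$ is a circle and they have the same number of sheets. A continuous mapping from a simply connected, locally path connected space lifts through any covering of its target.

Note that $X\setminus\{0\}$ is homeomorphic to $S_X\times(0,\infty)$. Both $X\setminus\{0\}$ and $S_X$ are locally path connected, and they are path connected if $\dim X\geq2$. If $\dim X\geq 3$ they are simply connected, since a loop in $X\setminus\{0\}$ is homotopic to a polygonal loop, which lies in a subspace of finite dimension at least three.

\section{Sorting out the distances}

We begin with the principle that recovers labels from unordered sets of values. The pairs of functions $t,-t$ and $|t|,-|t|$ show why its second assumption is needed.

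\begin{proposition}\label{sorting}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be continuous real functions on a connected metric space $Z$. Suppose that
\begin{itemize}
\item[(i)] $\{a_1(z),\dots,a_n(z)\}=\{b_1(z),\dots,b_n(z)\}$ for every $z\in Z$;
\item[(ii)] for $i\neq j$, the functions $a_i-a_j$ and $b_i-b_j$ are coordinates at each of their zeros.
\end{itemize}
Then there is a permutation $\pi$ such that $b_i=a_{\pi(i)}$ on $Z$ for all $i$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set on which $a_1,\dots,a_n$ are distinct. By (i) it is also the set on which $b_1,\dots,b_n$ are distinct. It is open, and by (ii) it is dense. It is the disjoint union of the sets
$$\Omega_\pi=\{z\in\Omega:b_i(z)=a_{\pi(i)}(z)\text{ for all }i\}.$$
These finitely many sets are closed in $\Omega$, hence open, and their closures cover $Z$. Let $\Sigma$ be the set of points that lie in at least two of the closures. Then $\Sigma\cap\Omega=\emptyset$, and a connected set disjoint from $\Sigma$ lies in a single $\overline{\Omega_\pi}$. So it suffices to prove that $\Sigma$ is empty.

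Suppose it is not. Put $C(z)=\{(i,j):i\neq j,\ a_i(z)=a_j(z)\}$ and choose $z\in\Sigma$ for which the nonempty set $C(z)$ has as few elements as possible. Choose an open neighbourhood $V$ of $z$ such that $C(z')\subseteq C(z)$ for $z'\in V$. By minimality,
\begin{equation}\label{minimal}
C(z')=C(z)\quad\text{for all }z'\in\Sigma\cap V.
\end{equation}

Let $(i,j)\in C(z)$, let $Q=a_i-a_j$, and let $W\subseteq V$ be a $Q$-box around $z$. By \eqref{minimal} the connected sets $W^\pm$ miss $\Sigma$, so $W^\pm\subseteq\overline{\Omega_{\pi^\pm}}$ for some permutations $\pi^\pm$. If $\pi^+=\pi^-$, then $W\subseteq\overline{\Omega_{\pi^+}}$. In that case $W$ meets no other $\Omega_\pi$, contrary to $z\in\Sigma$. Therefore
\begin{equation}\label{different}
\pi^+\neq\pi^-,\qquad\text{and hence}\qquad W\cap\{Q=0\}\subseteq\Sigma.
\end{equation}
Choose one such box for each pair in $C(z)$, and let $V'$ be their intersection. A point of $V'\setminus\Omega$ is a zero of $a_i-a_j$ for some $(i,j)\in C(z)$, so it belongs to $\Sigma$. In other words, $V'\setminus\Sigma\subseteq\Omega$.

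Now fix a pair in $C(z)$ and take a corresponding box $W\subseteq V'$. Then \eqref{different} holds for this box, and in addition $W^\pm\subseteq\Omega_{\pi^\pm}$. Each difference $a_k-a_l$ or $b_k-b_l$, $k\neq l$, has a constant sign on $W^+$ and a constant sign on $W^-$. If the difference vanishes at $z$, these signs are opposite. Indeed, it takes both signs in $W$ by (ii), and $W^+\cup W^-$ is dense in $W$.

Let $\lambda$ be one of the values $b_k(z)$, and put
$$K=\{k:b_k(z)=\lambda\},\qquad L=\{k:a_k(z)=\lambda\}.$$
Since $z$ lies in the closures of $W^+$ and $W^-$, both $\pi^+$ and $\pi^-$ map $K$ onto $L$. Order $K$ by the values of the functions $b_k$ on $W^+$, and $L$ by the values of the functions $a_k$ on $W^+$. Then $\pi^+|_K$ is the unique increasing bijection from $K$ to $L$. In the same way $\pi^-|_K$ is increasing for the orders defined on $W^-$. Passing from $W^+$ to $W^-$ reverses both orders, so $\pi^+|_K=\pi^-|_K$. As $\lambda$ was arbitrary, $\pi^+=\pi^-$. This contradicts \eqref{different}.
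\end{proof}

For the rest of this section $\dim X\geq2$ and $G$ is a phase group on $X$. It is convenient to replace $S_X\times S_X$ by
$$Z_X=\{(x,y)\in X\times X:\|x\|=\|y\|>0\}.$$
This space is homeomorphic to $S_X\times S_X\times(0,\infty)$, so it is connected. On $Z_X$ we consider the functions
$$a_g(x,y)=\|x-gy\|,\qquad g\in G.$$
The next proposition is the geometric part of the argument. The second half of its proof follows the idea of Clarke's inverse function theorem \cite{Cl}.

\begin{proposition}\label{transversal}
Let $(x,y)\in Z_X$, and let $E$ be a finite dimensional $G$-invariant subspace containing $x$ and $y$. Suppose that at least one of $x,y$ is smooth in $E$. If $g_1\neq g_2$ and $a_{g_1}(x,y)=a_{g_2}(x,y)$, then $a_{g_1}-a_{g_2}$ is a coordinate at $(x,y)$ on $Z_X$.
\end{proposition}

\begin{proof}
Applying $g_1$ to the second variable is a homeomorphism of $Z_X$ and preserves smoothness in $E$. So we may assume that $g_1=I$ and $g_2=g\neq I$. Put
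$$u=x-y,\qquad v=x-gy,\qquad \rho=\|x\|=\|y\|,\qquad r=\|u\|=\|v\|.$$
Since $u\neq v$, we have $r>0$. Define functions on $X\times X$ by
$$P(x',y')=\|x'\|-\|y'\|,\qquad Q(x',y')=\|x'-y'\|-\|x'-gy'\|,$$
and compact convex subsets of $(E\times E)^*=E^*\times E^*$ by
\begin{align*}
\mathcal A&=\{(\xi,-\eta):\xi\in J_E(x),\ \eta\in J_E(y)\},\\
\mathcal B&=\{(\varphi-\psi,\,-\varphi+\psi\circ g):\varphi\in J_E(u),\ \psi\in J_E(v)\}.
\end{align*}

We claim that no element of $\mathcal B$ is a real multiple of an element of $\mathcal A$. Otherwise there are $\xi,\eta,\varphi,\psi$ as above and $c\in\mathbb R$ such that
\begin{equation}\label{multiplier}
\varphi-\psi=c\,\xi,\qquad \varphi-\psi\circ g=c\,\eta.
\end{equation}
These equations give
$$c(\xi-\eta)=\psi\circ g-\psi,\qquad c(\xi\circ g-\eta)=\varphi\circ g-\varphi.$$
Both right-hand sides are nonzero by Lemma \ref{basic}(i). Thus
\begin{equation}\label{distinct}
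c\neq0,\qquad \xi\neq\eta,\qquad \xi\circ g\neq\eta.
\end{equation}

If $c>0$, evaluate the first equation in \eqref{multiplier} at $v$ and the second at $u$:
\begin{align*}
0\geq\varphi(v)-r&=c\,(\rho-\xi(gy))\geq0,\\
0\leq r-\psi(gu)&=c\,(\eta(x)-\rho)\leq0.
\end{align*}
Hence $\xi\circ g\in J_E(y)$ and $\eta\in J_E(x)$. If $c<0$, evaluate the first equation at $u$ and the second at $g^{-1}v=g^{-1}x-y$:
\begin{align*}
0\leq r-\psi(u)&=c\,(\rho-\xi(y))\leq0,\\
0\geq\varphi(g^{-1}v)-r&=c\,(\eta(g^{-1}x)-\rho)\geq0.
\end{align*}
Hence $\xi\in J_E(y)$ and $\eta\circ g^{-1}\in J_E(x)$. In both cases \eqref{distinct} shows that neither $x$ nor $y$ is smooth in $E$. This proves the claim.

Since also $0\notin\mathcal A$, neither the convex hull of $\mathcal A\cup\mathcal B$ nor that of $\mathcal A\cup(-\mathcal B)$ contains zero. By separation there are $d_1,d_2\in E\times E$ such that
$$\alpha(d_1)>0,\qquad\alpha(d_2)>0,\qquad\beta(d_1)>0,\qquad\beta(d_2)<0$$
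for all $\alpha\in\mathcal A$ and $\beta\in\mathcal B$. The signs show that $d_1$ and $d_2$ are linearly independent. By compactness the four quantities are bounded away from zero. Apply Lemma \ref{basic}(ii) at the points $x,y,u,v$. We obtain a convex open neighbourhood $N$ of $z=(x,y)$ in $X\times X$, with $(0,0)\notin N$, on which
\begin{itemize}
\item[(a)] $P$ is strictly increasing in the directions $d_1$ and $d_2$;
\item[(b)] $Q$ is strictly increasing in the direction $d_1$ and strictly decreasing in the direction $d_2$.
\end{itemize}

Let $F$ be a closed complement of the span of $d_1,d_2$ in $X\times X$. Then $(w,s,t)\mapsto z+w+sd_1+td_2$ is a homeomorphism of $F\times\mathbb R^2$ onto $X\times X$, and we regard $P$ and $Q$ as functions of $(w,s,t)$. We have $P(0,0,0)=0$. By (a) and continuity we can choose $\varepsilon>0$ and then $\delta>0$ such that, with
$$D=\{(w,s):\|w\|<\delta,\ |s|<\delta\},$$
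the set $D\times[-\varepsilon,\varepsilon]$ lies in $N$ and $P(w,s,-\varepsilon)<0<P(w,s,\varepsilon)$ on $D$. For each $(w,s)\in D$ there is exactly one $t=\tau(w,s)$ in $(-\varepsilon,\varepsilon)$ with $P(w,s,t)=0$. The function $\tau$ is continuous, since $P$ is continuous and strictly increasing in $t$. Its graph is the open neighbourhood $Z_X\cap(D\times(-\varepsilon,\varepsilon))$ of $z$ in $Z_X$, and is homeomorphic to $D$.

By (a), $\tau$ is strictly decreasing in $s$. By (b), the continuous function $q(w,s)=Q(w,s,\tau(w,s))$ is therefore strictly increasing in $s$. The mapping $(w,s)\mapsto(w,q(w,s))$ from $D$ to $F\times\mathbb R$ is continuous and injective, and it is open by the intermediate value theorem. So $Q$ is a coordinate at $z$ on $Z_X$.
\end{proof}

Let $Z_X^\circ$ be the set of all $z\in Z_X$ such that each difference $a_{g_1}-a_{g_2}$, $g_1\neq g_2$, is nonzero at $z$ or is a coordinate at $z$. This is an open subset of $Z_X$.

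\begin{lemma}\label{connected}
The following holds:
\begin{itemize}
\item[(i)] $Z_X^\circ$ is dense in $Z_X$, and $W\cap Z_X^\circ$ is connected for every connected open set $W\subseteq Z_X$.
\item[(ii)] There are $x,y\in S_X$ for which $\{\|x-gy\|:g\in G\}$ has $|G|$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $B_1,B_2$ be open balls in $X\setminus\{0\}$, let $\Lambda$ be an open interval in $(0,\infty)$, and define
$$\kappa\colon B_1\times B_2\times\Lambda\to Z_X,\qquad \kappa(x,y,t)=\Big(\frac{tx}{\|x\|},\frac{ty}{\|y\|}\Big).$$
The images of such mappings form a base of the topology of $Z_X$. We call them basic sets. By Proposition \ref{transversal}, the open set $O=\kappa^{-1}(Z_X^\circ)$ contains $(x,y,t)$ whenever $x$ or $y$ is smooth in a finite dimensional $G$-invariant subspace containing both. In particular $O\neq\emptyset$, so $Z_X^\circ$ is dense.

Take $(x_0,y_0,t_0)$ and $(x_1,y_1,t_1)$ in $O$, and a finite dimensional $G$-invariant subspace $E$ containing $x_0,y_0,x_1,y_1$. After moving the two points along short segments in $O$, we may assume that $y_0$ and $x_1$ are smooth in $E$. Then the segment from $(x_0,y_0,t_0)$ to $(x_1,y_0,t_1)$ and the segment from $(x_1,y_0,t_1)$ to $(x_1,y_1,t_1)$ lie in $O$. Thus $O$ is connected, and the assertion holds for basic sets.

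Now let $W$ be connected and open, and suppose that $W\cap Z_X^\circ$ is the disjoint union of nonempty open sets $O_1,O_2$. Each basic subset of $W$ meets exactly one of them. Let $W_i$ be the union of the basic subsets of $W$ that meet $O_i$. The nonempty open sets $W_1,W_2$ cover $W$. Their intersection misses the dense set $Z_X^\circ$, so it is empty. This is impossible.

(ii): The zero set of each $a_{g_1}-a_{g_2}$ is nowhere dense in $Z_X^\circ$. So at some point of $Z_X^\circ$ all $a_g$ are distinct, and we rescale this point.
\end{proof}

In the next two statements $H$ is a phase group on $Y$, and $f\colon S_X\to S_Y$ is a solution of \eqref{main} whose range meets every $H$-orbit in $S_Y$.

\begin{lemma}\label{lift}
We have $\dim Y\geq2$, and there are a homeomorphism $T$ of $S_X$ onto $S_Y$ and a bijection $g\mapsto h_g$ of $G$ onto $H$ such that
$$T(x)\in Hf(x),\qquad T(gx)=h_gT(x),\qquad x\in S_X,\ g\in G.$$
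\end{lemma}

\begin{proof}
The formula $d(Gx,Gy)=\min_g\|x-gy\|$ defines a metric on $S_X/G$ which induces the quotient topology, and similarly for $S_Y/H$. Comparing the least elements in \eqref{main}, we see that $\Phi(Gx)=Hf(x)$ is a well defined isometry of $S_X/G$ onto $S_Y/H$. In particular $S_Y$ is infinite, so $\dim Y\geq2$.

The sets in \eqref{main} depend only on the orbits of the points involved. By Lemma \ref{connected}(ii), applied to both spaces, their largest cardinality equals $|G|$ and also $|H|$. Hence $|G|=|H|$.

Let $p_X$ and $p_Y$ be the quotient maps. Then $\Phi\circ p_X$ and $p_Y$ are path connected coverings of $S_Y/H$ with the same number of sheets. If both $X$ and $Y$ have dimension at least three, both coverings are simply connected. If one of them has dimension two, then $S_Y/H$ is a compact connected one dimensional manifold, that is, a circle. In either case there is a homeomorphism $T\colon S_X\to S_Y$ with $p_Y\circ T=\Phi\circ p_X$. This says that $T(x)\in Hf(x)$.

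For fixed $g$, the sets $\{x\in S_X:T(gx)=hT(x)\}$, $h\in H$, are closed and disjoint, and they cover the connected space $S_X$. So one of them is all of $S_X$, which defines $h_g$. The mapping $g\mapsto h_g$ is injective because $T$ is, and it is bijective because $|G|=|H|$.
\end{proof}

\begin{proposition}\label{isometry}
The mapping $T$ in Lemma \ref{lift} is an isometry.
\end{proposition}

\begin{proof}
For $x,y\in S_X$ and $t>0$ put
$$\widehat T(tx,ty)=(tT(x),tT(y)),\qquad b_g(tx,ty)=t\,\|T(x)-h_gT(y)\|.$$
Then $\widehat T$ is a homeomorphism of $Z_X$ onto $Z_Y$. By \eqref{main} and Lemma \ref{lift},
$$\{b_g(z):g\in G\}=\{a_g(z):g\in G\},\qquad z\in Z_X.$$
Lemma \ref{connected}(i) for $Y$ and $H$ shows that $\widehat T^{-1}(Z_Y^\circ)$ is open, dense and connected. By the same lemma for $X$ and $G$, so is
$$Z=Z_X^\circ\cap\widehat T^{-1}(Z_Y^\circ).$$
On $Z$ the functions $a_g$ and $b_g$ satisfy both assumptions of Proposition \ref{sorting}. Hence there is $g\in G$ with $b_I=a_g$ on $Z$, and by density on $Z_X$. That is,
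$$\|T(x)-T(y)\|=\|x-gy\|,\qquad x,y\in S_X.$$
Taking $y=x$ gives $g=I$.
\end{proof}

\section{The main results}

To pass from $T$ to a linear mapping we use the solution of Tingley's problem. It is the main theorem of the preprint \cite{OAI}, which is accompanied by a Lean formalization.

\begin{theorem}[\cite{OAI}]\label{tingley}
Every surjective isometry between the unit spheres of two nonzero real Banach spaces extends to a surjective real linear isometry between the spaces.
\end{theorem}

\begin{theorem}\label{maintheorem}
Let $X$ and $Y$ be real normed spaces with phase groups $G$ and $H$. Let $f\colon S_X\to S_Y$ be surjective or, more generally, let its range meet every $H$-orbit in $S_Y$. Then
$$\{\|f(x)-hf(y)\|:h\in H\}=\{\|x-gy\|:g\in G\},\qquad x,y\in S_X,$$
if and only if there are a surjective linear isometry $U\colon X\to Y$ with $UGU^{-1}=H$ and a function $\sigma\colon S_X\to H$ such that
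$$f(x)=\sigma(x)Ux,\qquad x\in S_X.$$
The isometry $U$ is unique up to multiplication from the left by an element of $H$.
\end{theorem}

\begin{proof}
If $f$ has the stated form, then
$$\|f(x)-hf(y)\|=\|x-U^{-1}\sigma(x)^{-1}h\sigma(y)Uy\|,$$
and $U^{-1}\sigma(x)^{-1}h\sigma(y)U$ runs through $G$ as $h$ runs through $H$.

Conversely, let $f$ satisfy the equation and let $\dim X\geq2$. Lemma \ref{lift} and Proposition \ref{isometry} give a surjective isometry $T\colon S_X\to S_Y$ with $f(x)\in HT(x)$. It extends by continuity to a surjective isometry between the unit spheres of the completions of $X$ and $Y$. By Theorem \ref{tingley} it extends further to a linear isometry of the completions. This isometry maps $S_X$ onto $S_Y$, so it restricts to a surjective linear isometry $U\colon X\to Y$. From $T(gx)=h_gT(x)$ we get $UgU^{-1}=h_g$. Hence $UGU^{-1}=H$.

Let $\dim X=1$ and $S_X=\{e,-e\}$. Then $S_Y$ is finite, so $\dim Y=1$. The equation with $x=y=e$ shows that $G$ and $H$ are both trivial or both equal to $\{I,-I\}$. In either case $U(te)=tf(e)$ has the required properties.

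Finally, if $U'$ is another such isometry, then $X$ is the union of the kernels of $U'-hU$, $h\in H$. A real vector space is not a finite union of proper subspaces, so $U'=hU$ for some $h$.
\end{proof}

Part (i) of the following corollary answers the question of Tan and Gao. Part (ii) is its complex counterpart, with the same alternative as in Wigner's theorem.

\begin{corollary}\label{wigner}
Let $X$ and $Y$ be normed spaces and $f\colon S_X\to S_Y$ a surjection.
\begin{itemize}
\item[(i)] The mapping $f$ satisfies \eqref{real} for all $x,y\in S_X$ if and only if $f(x)=\sigma(x)Ux$, where $U\colon X\to Y$ is a surjective real linear isometry and $\sigma(x)\in\{-1,1\}$.
\item[(ii)] Let $X$ and $Y$ be complex and $n\geq3$. The mapping $f$ satisfies \eqref{complex} for all $x,y\in S_X$ if and only if $f(x)=\sigma(x)Ux$, where $U\colon X\to Y$ is a surjective linear or conjugate linear isometry and $\sigma(x)^n=1$.
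\end{itemize}
\end{corollary}

\begin{proof}
(i): Take $\{I,-I\}$ for both groups in Theorem \ref{maintheorem}.

(ii): Let both groups consist of the multiplications by the $n$th roots of unity. Every linear or conjugate linear bijection $U$ satisfies $UGU^{-1}=H$. Conversely, let a real linear isometry $U$ satisfy this relation, and put $\omega=e^{2\pi i/n}$. There is a root of unity $\omega'$ such that $U(\omega x)=\omega'Ux$ for all $x$. Applying $U$ to $x-\omega x$ gives $|1-\omega'|=|1-\omega|$, so $\omega'$ is $\omega$ or $\overline\omega$. Since $\omega$ is not real, we get $U(ix)=iUx$ for all $x$ in the first case, and $U(ix)=-iUx$ for all $x$ in the second.
\end{proof}

\begin{remark}
If $2\leq\dim X=\dim Y<\infty$, no assumption on the range of $f$ is needed in these results. The induced mapping $S_X/G\to S_Y/H$ is then a continuous injection between closed connected manifolds of the same dimension, so it is surjective by invariance of domain.
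\end{remark}

Maksa and P\'ales stated their problems for mappings on the whole space. That case is easier, and we add it for completeness; for real signs the next statement is the theorem of \cite{IOT}. We use Mankiewicz's theorem \cite{Ma}: an isometry of an open ball of one real normed space onto an open ball of another extends to a surjective affine isometry of the spaces.

\begin{proposition}\label{whole}
Let $G\neq\{I\}$ and $H$ be phase groups on $X$ and $Y$, let $\dim X\geq2$, and let a surjection $f\colon X\to Y$ satisfy \eqref{main} for all $x,y\in X$. Then there is a surjective linear isometry $U$ with $UGU^{-1}=H$ and $f(x)\in HUx$ for all $x\in X$.
\end{proposition}

\begin{proof}
Taking $x=y\neq0$ shows that $H\neq\{I\}$. Then $x=y=0$ gives $f(0)=0$, and $y=0$ gives $\|f(x)\|=\|x\|$. As before, $f$ induces an isometry of $X/G$ onto $Y/H$.

For $p\neq0$ choose $r>0$ such that $\|p-gp\|>4r$ and $\|f(p)-hf(p)\|>4r$ for all $g\neq I$ and $h\neq I$. The quotient maps take the open balls $B(p,r)$ and $B(f(p),r)$ isometrically onto the open balls of radius $r$ about $Gp$ and $Hf(p)$. By Mankiewicz's theorem there is a surjective affine isometry $A_p\colon X\to Y$ with $A_px\in Hf(x)$ on $B(p,r)$.

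If the balls chosen for $p$ and $q$ meet, their intersection is covered by the finitely many sets $\{x:A_px=hA_qx\}$, each of which is empty or a closed affine subspace. One of them has an interior point, so $A_p\in HA_q$. As $X\setminus\{0\}$ is connected, $U=A_p$ satisfies $f(x)\in HUx$ for all $x\neq0$. Thus $\|Ux\|=\|x\|$, so $U0=0$ and $U$ is linear. The restriction of $f$ to $S_X$ satisfies the assumptions of Theorem \ref{maintheorem}, and the uniqueness argument in its proof gives $UGU^{-1}=H$.
\end{proof}

For equation \eqref{complex} with $n\geq3$, this $U$ is linear or conjugate linear by the proof of Corollary \ref{wigner}(ii).

We finish by showing what happens to \eqref{real} without surjectivity. Write
$$m(x,y)=\min\{\|x+y\|,\|x-y\|\},\qquad M(x,y)=\max\{\|x+y\|,\|x-y\|\}.$$
We call $T\colon X\to Y$ a \emph{fold} if $\|T(x)-T(y)\|=m(x,y)$ and $\|T(x)+T(y)\|=M(x,y)$ for all $x,y\in X$. A fold is a continuous even phase-isometry. It performs exactly the exchange of labels that was excluded in Proposition \ref{isometry}.

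\begin{proposition}
Let $\dim X\geq3$ and let $f\colon X\to Y$ be any solution of \eqref{real}. Then $f=\sigma T$, where $\sigma\colon X\to\{-1,1\}$ and $T$ is either an odd isometry or a fold.
\end{proposition}

\begin{proof}
The mapping $f$ preserves norms, and $x\mapsto\{f(x),-f(x)\}$ is continuous from $X\setminus\{0\}$ to $(Y\setminus\{0\})/\{I,-I\}$. Since $X\setminus\{0\}$ is simply connected, there is a continuous $T$ on it with $T(x)=\pm f(x)$. Put $T(0)=0$. By \eqref{real} and connectedness, $T(-x)=\varepsilon T(x)$ with a constant sign $\varepsilon$.

The set $\{(x,y):\|x-y\|<\|x+y\|\}$ is connected, since one can shrink $x-y$ to zero while keeping $x+y$ fixed. On this set $\|T(x)-T(y)\|-\|T(x)+T(y)\|$ does not vanish, and it is negative for $x=y$. So it is negative throughout. By \eqref{real} we get
$$\|T(x)\pm T(y)\|=\|x\pm y\|\quad\text{whenever}\quad\|x-y\|\leq\|x+y\|.$$
For the remaining pairs replace $y$ by $-y$. It follows that $T$ is an isometry if $\varepsilon=-1$, and a fold if $\varepsilon=1$.
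\end{proof}

\begin{example}\label{fold}
Every normed space $X$ has a fold. Let $\Gamma$ be the set of all functions $\gamma\colon X\to\mathbb R$ such that
$$|\gamma(w)-\gamma(w')|\leq m(w,w'),\qquad|\gamma(w)+\gamma(w')|\leq M(w,w'),\qquad w,w'\in X,$$
and define $T\colon X\to\ell_\infty(\Gamma)$ by $T(w)=(\gamma(w))_{\gamma\in\Gamma}$. We have to show that both bounds are attained for any given pair $x,y$.

The functions $|\varphi|$, with $\varphi$ in the unit ball of $X^*$, belong to $\Gamma$, and one of them attains $M(x,y)$. For the other bound choose $0\leq r\leq\|x\|$ and $0\leq s\leq\|y\|$ with $r+s=m(x,y)$, and put
$$\gamma(w)=\max\{r-m(w,x),0\}-\max\{s-m(w,y),0\}.$$
The triangle inequality for $m$ shows that the two terms are never both positive, and that $|\gamma(w)-\gamma(w')|\leq m(w,w')$. If $\gamma(w)\gamma(w')\leq0$, the second inequality defining $\Gamma$ follows from the first. If both values are positive, then
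$$\gamma(w)+\gamma(w')\leq2\|x\|-m(w,x)-m(w',x)\leq M(w,w'),$$
and the case of two negative values is the same with $y$ in place of $x$. Thus $\gamma\in\Gamma$, and $\gamma(x)-\gamma(y)=m(x,y)$.

The restriction of $T$ to $S_X$ is a phase-isometry into the unit sphere of $\ell_\infty(\Gamma)$. Let $\dim X\geq2$. If $\sigma T$ were an isometry on $S_X$ for some sign function $\sigma$, then $\sigma$ would be continuous and hence constant. This is impossible, because $T(-x)=T(x)$.
\end{example}

\end{document}
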